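# Ramsey equivalence beyond cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Grinshpun, Liebenau, Person and Szabó proved that a clique is not Ramsey-equivalent to any other connected graph. We prove the same for every 3-connected graph, every connected chordal graph and every connected triangle-free graph, including every tree. We also prove that non-isomorphic 2-connected graphs are never Ramsey-equivalent.

## 1. Introduction

Write $G\to H$ if every 2-colouring of $E(G)$ contains a monochromatic copy of $H$. Graphs $H,H'$ are *Ramsey-equivalent*, written $H\sim H'$, if $G\to H\iff G\to H'$ for every $G$. A connected graph is *Ramsey isolated* if it is equivalent to no other connected graph.

Fox, Grinshpun, Liebenau, Person and Szabó [7] proved that every graph equivalent to $K_k$ is the disjoint union of $K_k$ and a $K_k$-free graph. In particular, cliques are isolated. They asked whether any two non-isomorphic connected graphs are equivalent, a question still recorded as open in [2]. The best previous results known to us are the following.

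* Axenovich, Rollin and Ueckerdt [1] proved that paths, stars and connected graphs on at most five vertices are isolated. So are connected graphs with $\chi=\omega$ that have an optimal vertex colouring in which two classes induce a subgraph of a matching. They also derived from the Erdős–Sós conjecture, now a theorem (see [11]), that trees of different orders are not equivalent.
* Savery [12] proved that equivalent graphs have equal chromatic number. This gives further isolated graphs, including odd cycles.
* Clemens, Liebenau and Reding [5] extended the clique theorem to more colours. They also showed that non-isomorphic graphs are not equivalent if *both* are 3-connected. This does not separate a 3-connected graph from the same graph with a pendant edge, which is the difficulty resolved in [7] for cliques.

We prove the following.

**Theorem 1.** A connected graph $H$ is Ramsey isolated in each of these cases.

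* (a) $H$ is 3-connected or, more generally, some block of $H$ with the most edges is 3-connected.
* (b) $H$ is chordal.
* (c) $H$ is triangle-free.
* (d) $H$ has a subgraph $A$ that is 3-connected or a triangle, and an induced matching containing an edge of every copy of $A$.

**Theorem 2.** If $H$ is 2-connected and $H'\sim H$, then $H$ is a block of $H'$. In particular, non-isomorphic 2-connected graphs are never Ramsey-equivalent.

**Theorem 3.** If $H$ is 3-connected or a triangle, then every graph equivalent to $H$ is the disjoint union of $H$ and an $H$-free graph.

The main theorem of [7] is Theorem 3 for $H=K_k$, whereas Theorem 3 applies to almost all graphs. We do not settle the question of [7] completely. Our results show that in any equivalent pair of non-isomorphic connected graphs, both contain a triangle, neither is 3-connected, and at least one has a cut vertex.

For graphs with a cycle, we force colourings by gadgets in the spirit of [4, 7], built with the girth Ramsey theorem of Reiher and Rödl [10]. For trees, we prove a stability version of the Erdős–Sós theorem by refining its recent proof.

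**Conventions.** A graph is *solid* if it is 3-connected or a triangle. A subgraph has *induced components* if each of its components is an induced subgraph. An edge set *hits* a subgraph if it contains one of its edges. For connected $A$, an *$A$-cluster* of $J$ is a component of the union of all copies of $A$ in $J$. We write $\mu_A(J)$ for the largest number of edges in an $A$-cluster, or $0$ if there is none. A block is *maximal* if it is not isomorphic to a proper subgraph of a block.

In Sections 2–5, $H$ contains a cycle.

## 2. Atoms and hitting sets

The union $G_1\cup G_2$ is a *gluing* if $V(G_1)\cap V(G_2)$ is empty, a single vertex, or an edge of both graphs. Every solid subgraph and every induced cycle of a gluing lies in $G_1$ or $G_2$. Gluing preserves being a forest, being bipartite and being triangle-free.

Let $\mathcal G=\mathcal G(H)$ be the smallest class that contains all copies of $H$ and is closed under subgraphs and gluing. A nonempty $A\in\mathcal G$ is an *atom* if, whenever $A$ lies in a gluing of two members of $\mathcal G$, it lies in one of them.

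Every atom is a subgraph of $H$, and is $K_1$, $K_2$ or 2-connected. Every solid subgraph of $H$ is an atom. An atom is *maximal* if it is not a proper subgraph of an atom.

**Lemma 2.1.** Let $J\in\mathcal G$ and $r\in V(J)$. There are $\hat J\in\mathcal G$ containing $J$ as a spanning subgraph, a partition $W_0=\{r\},W_1,\dots,W_m$ of $V(J)$, and sets $R_j\subseteq W_0\cup\dots\cup W_{j-1}$ such that, for $j\ge1$:

* $R_j$ is a clique of $\hat J$ of size at most two containing all earlier neighbours of $W_j$ in $\hat J$;
* the *bag* $B_j=\hat J[W_j\cup R_j]$ is an atom.

*Proof.* Take $\hat J$ edge-maximal in $\mathcal G$. We show by induction that every edge-maximal member has such a partition with $W_0$ any prescribed clique of size at most two. For an atom this is trivial. Otherwise, maximality makes $\hat J$ a gluing of two members $G_1,G_2$ with fewer vertices, both edge-maximal. Say $W_0\subseteq V(G_1)$. Follow the partition of $G_1$ by that of $G_2$ started from $V(G_1)\cap V(G_2)$. ∎

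Thus $\hat J$ is built from its bags by gluing, and every 2-connected atom or induced cycle in $\hat J$ lies in a bag. Since $H$ has a cycle, maximal atoms are 2-connected.

If $F$ is a maximal atom, then **every copy of $F$ in $J$ is a bag** $B_j$. Moreover, $W_j$ spans an edge unless $F=K_3$ and $|R_j|=2$. Indeed, if $W_j$ is independent, then $B_j$ consists of triangles on the edge $R_j$, and an atom can have only one.

**Lemma 2.2.** Let $F$ be a maximal atom.

1. Some forest in $H$ with induced components hits every copy of $F$. If $F\ne K_3$, some matching does.
2. If $H$ is triangle-free, some independent set $I$ meets every copy of $F$, and the edges at $I$ form a forest with induced components. If $H$ is bipartite, we may also take $N(I)$ independent.
3. If $H$ is triangle-free and $F$ is not bipartite, some induced matching hits every copy of $F$.
4. Let $F\ne K_3$, $F\subseteq Q\subseteq H$ and $r\in V(Q)$. Then $Q$ has an induced matching $M$ avoiding $r$ such that $\mu_F(Q-M)<\mu_F(Q)$ and no copy of $F$ in $Q-M$ contains a matched vertex.

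*Proof.* Apply Lemma 2.1 to $H$, or to $Q$ in part 4, and process the bags in order.

(1) Consider a copy $B_j$ of $F$. If $R_j$ is an edge already chosen, do nothing. Otherwise choose an edge inside $W_j$ if there is one. In the remaining case, $B_j$ is a triangle $abw$ with $R_j=\{a,b\}$. The vertices $a,b$ are not in a common component of the current forest, and we choose $aw$. Components remain induced. If $F\ne K_3$, the chosen edges are disjoint.

(2) Whenever $B_j$ is 2-connected and $R_j\cap I=\emptyset$, add a vertex of $W_j$ to $I$. In the bipartite case take it from a fixed side of $\hat H$, which is possible because $B_j$ has at least two vertices on each side. Then $I$ is independent in $\hat H$ and has at most one vertex in each bag.

Suppose some cycle of $\hat H$ has at most one edge missing $I$, and take a shortest one. A chord would give a shorter such cycle, so it is induced and lies in a bag. At most two of its edges meet $I$, so it is a triangle, a contradiction. Hence the edges at $I$ form a forest with induced components.

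(3) Consider a copy $B_j$ of $F$. If $R_j$ is a chosen edge, do nothing. If $R_j$ has no matched vertex, choose an edge inside $W_j$. Otherwise $R_j$ has exactly one matched vertex $a$. Since $F$ is triangle-free and not bipartite, $B_j-N[a]$ has an edge, and we choose it. The matching remains induced.

(4) In the last copy $B_j$ of $F$ in each cluster, choose an edge inside $W_j$. Its ends lie in no other copy of $F$. If edges chosen in $W_i$ and $W_j$, with $i<j$, were joined by an edge, then $R_j$ would meet $W_i$. The two bags would then be in the same cluster. ∎

If $H$ is connected, order its blocks so that each meets the union of the earlier ones in one vertex, its *root*. The first block gets an arbitrary root. If $Q$ is a 2-connected maximal block, every copy of $Q$ in $H$ is a block.

**Lemma 2.3.** Let $H$ be connected.

1. Some independent set $I$ meets every 2-connected block, and the edges at $I$ form a forest.
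2. Some matching hits every 2-connected block, and so does some induced forest.
3. Let $Q$ be a 2-connected maximal block. In the last block of each $Q$-cluster choose a nonempty induced matching avoiding its root. Their union $M$ is an induced matching, the $Q$-clusters of $H-M$ avoid $V(M)$, and $\mu_Q(H-M)<\mu_Q(H)$.

*Proof.* Process the 2-connected blocks in order. For (1), add a non-root vertex whenever the root is not in $I$. Each block then contains at most one vertex of $I$.

For the matching in (2), choose an edge avoiding each root. For the induced forest, add one neighbour of the root if the root has already been selected. Otherwise add both ends of an edge avoiding the root. Each block contains at most two selected vertices.

Part (3) follows exactly as Lemma 2.2(4), with blocks in place of bags. ∎

## 3. Gadgets

A family of hypergraphs is a *forest of copies* if it can be listed as $Y_1,\dots,Y_s$ so that each $z_j=V(Y_j)\cap\bigcup_{i<j}V(Y_i)$ has at most one vertex or is an edge of both $Y_j$ and an earlier $Y_i$.

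**Girth Ramsey theorem** ([10, Theorem 1.7]). For every linear uniform hypergraph $Y$ and all $r,n$, there are a linear hypergraph $X$ and a family $\mathcal Y$ of induced copies of $Y$ in $X$ with these properties. Every $r$-colouring of $E(X)$ makes some member of $\mathcal Y$ monochromatic. For $2\le s\le n$, any $s$ members together with at most $s-2$ further members form a forest of copies.

We need an ordered variant, which follows by an argument of Nešetřil and Rödl [9].

**Lemma 3.1.** If $V(Y)$ is ordered, there are an ordered linear hypergraph $X$ and a family $\mathcal Y$ of copies of $Y$ such that:

* every $r$-colouring of $E(X)$ has a monochromatic member that is an order-preserving copy;
* any two members form a forest of copies, and any $n$ members lie in a forest of copies contained in $\mathcal Y$.

*Proof.* Let $m=v(Y)$ and assume $n\ge2$. The standard deletion argument [6] gives $m$-uniform hypergraphs of girth above $3n$ with $N$ vertices and at least $N^{1+\gamma}$ edges, where $\gamma>0$ is fixed. Plant a random copy of $Y$ on each edge. For large $N$,
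$$N!\,(1-1/m!)^{N^{1+\gamma}}<1.$$
So we can ensure that every vertex ordering makes some planted copy order-preserving. Apply the girth Ramsey theorem to their union $Y^*$, order $X$ arbitrarily, and let $\mathcal Y$ consist of all planted copies in the resulting copies of $Y^*$. The first property follows.

If two members share two vertices, they come from different copies of $Y^*$. These copies meet in an edge, which both members must contain.

Any $n$ members lie in a forest of at most $2n$ copies $Y_j^*$. In each $Y_j^*$, also select the planted copies containing any of the edges $z_i$. At most $3n$ planted copies are selected in $Y_j^*$. By the girth condition they can be listed, starting with one containing $z_j$ if there is one, so that each meets its predecessors in at most one vertex. Concatenate these lists. ∎

We call the red/blue colouring that we construct a *painting*, to distinguish it from arbitrary colourings. A *gadget* is a painted graph $Z$ with the following data.

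* A partition of $V(Z)$ into *cells*, each inducing a connected graph contained in $H$. Edges within cells are *inner*, and the others are *outer*.
* A partition of the outer edges into *pieces*, each painted in one colour.
* A *trigger* $D\subseteq E(Z)$, painted in one colour, such that every 2-colouring of $Z$ making $D$ monochromatic contains a monochromatic $H$.

We always start from $Z_0$, a red copy of $H$ with $D=E(H)$. Either its cells are singletons and its edges form one piece, or $H$ is connected and forms one cell.

**Tests and units.** A *test* for $e=ab\in D$ is a nonempty forest $T\subseteq H$ without isolated vertices, labelled with $a,b$ so that each edge has both labels. If $e$ is inner, $T$ must be a matching.

The *unit* of the test consists of a copy of $H$ and a copy $Z_t$ of $Z$ for each $t\in E(T)$. We identify the edge $e$ of $Z_t$ with $t$ according to the labels. If $t,t'$ share a vertex, we identify the whole cells containing it in $Z_t$ and $Z_{t'}$; these are copies of the same cell of $Z$.

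The vertices and edges of $H$ outside $T$ are *new*, and everything else is *old*. New edges receive the paint opposite to $D$. New vertices are singleton cells, with one exception: if $e$ is inner, we may declare as cells some disjoint connected unions of blocks of $H$ avoiding $V(T)$. The new outer edges form one piece.

An *$I$-test* uses the forest of edges at an independent set $I$, with one label on $I$ and the other on $N(I)$. It is *centred* at the end of $e$ that labels $I$. Its new edges are those of $H-I$, so they avoid all copies of the cell of that end.

Fix a test for every $e\in D$. An *assembly* is built from the empty graph by these operations.

* **(A1)** Add a copy of $Z$ sharing at most one cell with the present graph.
* **(A2)** Add a unit whose intersection with the present graph is exactly one of its copies $Z_{t_0}$, already present as a copy of $Z$.

Fix $L\ge v(H)$. A graph is *small* if it has at most $L$ vertices.

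**Lemma 3.2 (one step).** There is a gadget $Z'$, a union of units and copies of $Z$, whose trigger is the set of new edges. The subgraph induced by any $L$ cells lies in an assembly inside $Z'$.

*Proof.* Let $C_1,\dots,C_k$ be the cells of $Z$, adding an isolated vertex if $k=1$. Take the disjoint union of the units for all $e\in D$. Let $Y$ be the $k$-uniform hypergraph whose vertices are its old cells and whose edges are its copies of $Z$. This hypergraph has no cycles. Order the copies of $C_1$ first, then those of $C_2$, and so on. Apply Lemma 3.1 with $r=|D|$ and $n=(Lv(H))^2$, and discard edges of $X$ lying in no member.

For each edge $h=\{x_1<\dots<x_k\}$ of $X$, put a copy $Z_h$ of $Z$ on $\bigcup_i(\{x_i\}\times C_i)$. In an order-preserving member of $\mathcal Y$, these copies overlap exactly as in the units. Complete those units, using separate new vertices for each member. No new edge has both ends in one $Z_t$, and two members meet in at most a vertex or a common edge. Thus no new edge coincides with another edge.

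The subgraph induced by $L$ cells is covered by at most $n$ members, and hence by a forest of members. Add these in order. Each meets its predecessors in at most one cell or in one $Z_h$. An order-preserving member can therefore be added by (A1) and (A2). Any other member can be added by (A1), because $Y$ has no cycles.

Finally, suppose a colouring without a monochromatic $H$ gives all new edges the same colour. No $Z_h$ has a monochromatic trigger, so we can choose $e(h)\in D$ whose copy in $Z_h$ has that colour. On some order-preserving member, $e(h)$ is a constant $e$. The copy of $H$ in its unit for $e$ is monochromatic, a contradiction. ∎

We write $Z_i$ for the gadget after $i$ steps and $D_i$ for its trigger. Thus $D_i$ is red for even $i$ and blue for odd $i$.

**Closing a gadget.** Suppose every end of a trigger edge is a singleton cell. Apply the girth Ramsey theorem to the graph formed by $D$, with $r=2$ and $n=L^2$. Extend each member to a copy of $Z$ using separate additional vertices. The union $G$ inherits a painting, and $G\to H$. Every small induced subgraph of $G$ lies in a graph built by gluing copies of $Z$, each along at most one vertex or along a common trigger edge.

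## 4. Controlling monochromatic subgraphs

Let $\bar Z$ be the multigraph whose vertices are the cells and whose edges are the outer edges. A cycle in $\bar Z$ is *short* if its length is between $2$ and $L$.

In this quotient, (A1) attaches $\bar Z$ at no more than one vertex. For (A2), let $\bar H$ be the image of the unit's copy of $H$.

* If $e$ is inner, we attach $\bar H$ and then the remaining $\bar Z_t$, each at one vertex.
* If $e$ is outer, we attach $\bar H$ along $t_0$ and then each remaining $\bar Z_t$ along $t$. If the new edges are omitted, the $\bar Z_t$ can be attached successively at no more than one vertex each, since $T$ is a forest.

Call $Z$ *$c$-clean* if every short cycle of $\bar Z$ painted $c$ lies in one piece. An outer trigger edge is *loose* if it lies on no short cycle whose other edges all have the opposite paint. Call $Z$ *loose* if all its outer trigger edges are.

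**Lemma 4.1.** Consider a step from $Z$ to $Z'$. Let $D$ have paint $c$, and let $c'$ be the other colour.

1. If $Z$ is $c$-clean, so is $Z'$.
2. The new outer edges of a test with induced components are loose.
3. If $Z$ is loose and $c'$-clean, and all outer edges of $D$ receive $I$-tests, then $Z'$ is $c'$-clean.

*Proof.* It suffices to work in the quotient of an assembly. Every edge painted $c$ is old, and every cycle of old edges lies in one copy of $\bar Z$. This proves (1).

No path of old edges joins different components of a test forest, and no old edge meets a new cell. This proves (2).

For (3), use induction on the assembly. Only (A2) with an outer edge needs checking. For $t\ne t_0$, the copy $\bar Z_t$ is attached only at the ends of $t$. By looseness, a short $c'$-cycle using an edge of $\bar Z_t$ lies inside it. Once these copies are discarded, only the new piece has been added. It meets the previous graph in at most one vertex, because one end of $t_0$ belongs to $I$. ∎

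For a connected subgraph $S$ of $Z$, let $\bar S$ be its image in $\bar Z$. The *parts* of $S$ are the subgraphs of $S$ formed by the edge sets of the blocks of $\bar S$.

**Lemma 4.2.** Let $Z=Z_i$ be $c$-clean, and let $S$ be a small connected subgraph painted $c$.

1. Each part lies in one piece, within one block of that piece's copy of $H$. It meets each cell in at most one vertex, or in the ends of an inner edge belonging to that piece's test forest.
2. $S\in\mathcal G$, and every atom in $S$ lies in a cell or a part.
3. If $S$ is 2-connected and a part meets a cell $C$ in exactly one vertex, then no other part meets $C$, and $S$ has no edge inside $C$.

*Proof.* Any two edges in a block of $\bar S$ lie on a short cycle, so they belong to one piece. That cycle lifts to a cycle in the piece's copy of $H$, since passing to the quotient only contracts connected subgraphs of $H$. Those subgraphs are test edges and connected unions of blocks. A block meets a connected union of other blocks in at most one vertex. This proves (1).

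Add to each part the inner test edges described in (1). The incidence graph between the parts and the cells they meet is a tree. So the union of these enlarged parts and cells is built by gluing subgraphs of $H$. This proves (2), since the added edges do not have paint $c$. If (3) failed, the single vertex would be a cut vertex of $S$. ∎

When $H$ contains triangles, an $I$-test need not produce loose edges. We handle this using *anchors*. At each end $x$ of each outer edge we define an anchor, a subset of the cell of $x$ that contains $x$ and has size at most two.

In $Z_0$ any anchors are singletons. Old edges keep their anchors. For a new outer edge in a unit testing $e$, the anchor at $x$ is:

* $\{x\}$, if $x$ is new;
* the edge of $T$ containing $x$, if $x\in V(T)$ and $e$ is inner;
* the common anchor at $x$ of the edges of $T$ there, if $x\in V(T)$ and $e$ is outer.

Every $Z_i$ has the following property.

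**(∗)** *Consecutive edges of a short cycle in the quotient have the same anchor in their common cell.*

Indeed, (∗) holds in $\bar H$. At old cells this is the definition, and a cycle must enter and leave a union of blocks through the same vertex. Attaching graphs at a vertex preserves (∗). So does attaching them along an edge $t$, because a cycle crossing between the two sides splits into two cycles through $t$, neither of them longer. Induction on assemblies and on $i$ proves (∗).

**Lemma 4.3.** Suppose each outer trigger edge of $Z=Z_i$ is loose or has two singleton anchors. Then every small monochromatic solid subgraph $S$ of $Z'$ lies in a copy of $Z$ or consists of new edges of one unit.

*Proof.* We may assume that $S$ is not contained in a cell. Let $C$ be a cell meeting $S$, and let $K$ be a component of $S-C$. By (∗), all edges of $S$ from $K$ to $C$ have the same anchor in $C$. Thus $|N_S(K)|\le2$, and solidity gives $V(S)=V(K)\cup N_S(K)$. Consequently:

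* $\bar S$ has no cut vertex;
* every vertex of $S$ is incident with an outer edge of $S$;
* $V(S)\cap C$ lies in the anchor of every edge of $S$ leaving $C$.

Take an assembly containing $S$, and stop at the first operation after which $S$ is present. Suppose first that this operation is (A1), or tests an inner edge, or contributes no new edge to $S$. All relevant attachments in the quotient are then at no more than one vertex. Hence $S$ lies in a copy of $Z$ or in the unit's copy of $H$. In the latter case, $S$ contains a cycle and is monochromatic, so all its edges are new.

It remains to consider a unit testing an outer edge $e$, with a new edge $f\in E(S)$. Suppose $S$ has an outer edge in $Z_t$ for some $t\ne t_0$. That edge and $f$ lie on a cycle of $\bar S$. This cycle contains a path $P$ in $\bar Z_t$ between the end cells of $t$, with paint opposite to $t$. So $e$ is not loose, and its anchors are singletons.

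Applying (∗) to $P+t$ shows that $S$ meets these two cells only in the ends of $t$. Since $P\ne t$, the path has an interior cell. The two ends of $t$ therefore separate a vertex of $S$ in that cell from an end of $f$, contradicting solidity.

Thus $S$ lies in the gluing along $t_0$ of the previous graph and the unit's copy of $H$. It lies in that copy of $H$, and its edges are new. ∎

**Lemma 4.4.** Let $G$ be obtained by closing $Z$, whose trigger has paint $c$. A small subgraph $S$ lies in one copy of $Z$ in each of these cases.

1. $S$ is solid.
2. $Z$ is loose, and $S$ is 2-connected with paint opposite to $c$.
3. All small subgraphs of $Z$ painted $c$ belong to $\mathcal G$, and $S$ is an atom painted $c$.

*Proof.* Locally, $G$ is built by gluing copies of $Z$, which gives (1). In (2), looseness prevents any cycle of $S$ from crossing a gluing edge. Any two edges of $S$ lie on a cycle, and each belongs to a unique copy. For (3), restrict the gluings to the vertex set $V(S)$ and the edges painted $c$. They become gluings of members of $\mathcal G$. ∎

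## 5. Graphs containing a cycle

Suppose $H\sim H'$, and take $L\ge\max\{v(H),v(H')\}$. The girth Ramsey theorem gives a graph $X\to H$ whose small subgraphs all belong to $\mathcal G(H)$. Since $X\to H'$, we have $H'\in\mathcal G(H)$. Clearly $H'$ has an edge, so by symmetry
$$\mathcal G(H)=\mathcal G(H').$$
Hence $H'$ has a cycle and the same atoms as $H$. It is triangle-free, or bipartite, exactly when $H$ is.

### 5.1. Blocks

**Proposition 5.1.** If $H\sim H'$ and a maximal block $Q$ of $H$ contains a maximal atom $F$, then $Q$ is a maximal block of $H'$.

*Proof.* Start from $Z_0$ with singleton cells. Test every edge with the forest from Lemma 2.2(1). By Lemma 4.1, $Z_1$ is red-clean and loose.

Every assembly is built by gluing copies of $H$, none of which contains a blue $F$. Thus all small subgraphs of $Z_1$ belong to $\mathcal G$, and $Z_1$ has no blue $F$.

Close $Z_1$ to obtain $G\to H$. By Lemma 4.4, $G$ has no blue $F$, and every small red 2-connected subgraph lies in a copy of $Z_1$. By cleanness it lies in a red piece, which is a copy of $H$.

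Since $G\to H'$ and $F\subseteq H'$, the painting contains a red $H'$. So every block of $H'$ is a subgraph of $H$. By symmetry, every block of $H$ is a subgraph of $H'$. The maximality of $Q$ gives the result. ∎

Taking $Q=H$ proves **Theorem 2**.

### 5.2. Witnesses

From now on $H$ is connected. For a 2-connected $Q\subseteq H$, a *$Q$-witness* for $H$ is a painted graph $G\to H$ in which every $Q$-cluster of either colour class has fewer than $\mu_Q(H)$ edges or lies in a red component isomorphic to $H$.

**Lemma 5.2.** If connected graphs $H\sim H'$ both have $Q$-witnesses, then $H\cong H'$.

*Proof.* Assume $\mu_Q(H')\ge\mu_Q(H)$. The witness for $H$ contains a monochromatic $H'$. A largest $Q$-cluster of this copy lies in a red component isomorphic to $H$, so $H'\subseteq H$. Hence $\mu_Q(H')=\mu_Q(H)$, and symmetry gives $H\subseteq H'$. ∎

All remaining constructions start from $Z_0$ with one cell, whose copies we call *special*. Step 1 tests every edge with an induced matching, so no edge of $D_1$ has two special ends. In step 2, each outer edge of $D_1$ receives an $I$-test, **centred at its special end if it has one**. Then $D_2$ and all later triggers avoid special cells. Special cells therefore remain red components, also after closing.

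### 5.3. Proof of Theorem 1(a), (b), (d) and Theorem 3

Call a graph *rigid* if it is built from solid graphs by gluing along edges.

**Proposition 5.3.** If a rigid maximal block $Q$ of $H$ contains a maximal atom $F$, then $H$ has a $Q$-witness.

*Proof.* The atom $F$ lies in one of the solid constituents of $Q$. By maximality it equals that constituent. Perform five steps.

1. Use the matching $M$ from Lemma 2.3(3), with one edge per cluster. Declare the $Q$-clusters of $H-M$ to be cells.
2. Use $I$-tests from Lemma 2.3(1) for outer edges, and the matching from Lemma 2.3(2) for inner edges.
3. Use the induced forest from Lemma 2.3(2). Every edge of $D_3$ then has a new end, which is a singleton cell.
4. Use $I$-tests as in step 2, centred at the other end. All ends of edges of $D_4$ are then singleton cells.
5. Use the forest from Lemma 2.2(1).

Close $Z_5$ to obtain $G\to H$.

The hypothesis of Lemma 4.3 holds at every step. By Lemma 4.1(2), the outer edges of $D_1$ and $D_3$ are loose, as are the edges of $D_2$ from matching tests. The other edges of $D_2$ have singleton anchors, because the anchors of $D_1$ at non-special ends are singletons. Edges of $D_4$ also have singleton anchors.

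By Lemmas 4.3 and 4.4(1), every small monochromatic solid subgraph of $G$ lies in a cell or a piece. For step 1 this uses that a solid subgraph of $H$ lies in one block.

The cells and the pieces from steps 1–4 are pairwise edge-disjoint, and they share no edge with a piece from step 5. Since $Q$ is rigid, a monochromatic $Q$ lies in one cell, lies in one piece from steps 1–4, or has all its solid constituents in pieces from step 5. Pieces from steps 1–4 are $Q$-free, and those from step 5 are $F$-free. So every monochromatic $Q$ lies in a cell.

Cells are vertex-disjoint, and non-special cells have fewer than $\mu_Q(H)$ edges. Thus $G$ is a $Q$-witness. ∎

**Parts (a) and (b).** In (a), let $Q$ be the given block. It is a maximal block and a maximal atom.

In (b), suppose $H$ has a cycle; trees are treated in Section 6. Let $Q$ be a maximal block containing a maximal atom. Minimal separators of chordal graphs are cliques, so every 2-connected chordal graph is rigid by induction.

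In both cases, Proposition 5.1 shows that a connected $H'\sim H$ satisfies the hypothesis of Proposition 5.3 with the same $Q$. Lemma 5.2 gives $H'\cong H$.

**Theorem 3.** Let $H$ be solid and $H'\sim H$. Theorem 2 gives $H\subseteq H'$. An $H$-witness shows that every copy of $H$ in $H'$ is a component. An edge-minimal graph $G\to H$ has a colouring in which all monochromatic copies of $H$ contain one fixed edge. So $H'$ has only one such component.

**Part (d).** Use the given matching in step 1, the $I$-tests from Lemma 2.3(1) in step 2, and the matching again in step 3. Then close. All non-special cells are singletons, so Lemmas 4.1(2), 4.3 and 4.4(1) show that there is no blue $A$.

Let $Q$ be a maximal block containing a maximal atom. By Lemma 4.1, $Z_3$ is red-clean and loose. Its red pieces are $Q$-free. By Lemma 4.4(2), every red $Q$ lies in a special cell.

A connected $H'\sim H$ contains the atom $A$, and it contains $Q$ by Proposition 5.1. Hence $H'\subseteq H$. Restricting the matching shows that $H'$ also satisfies (d), so symmetry gives $H'\cong H$.

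### 5.4. Proof of Theorem 1(c) when $H$ has a cycle

**Non-bipartite case.** Gluing preserves bipartiteness, so some maximal atom $F$ is not bipartite. Use the matching from Lemma 2.2(3) in step 1 and the $I$-tests from Lemma 2.2(2) in step 2. Then close.

By Lemma 4.1, $Z_2$ is loose and clean in both colours. All pieces are $F$-free. By Lemmas 4.2(2) and 4.4, every monochromatic $F$ lies in a special cell. This gives an $F$-witness. The same construction applies to any connected $H'\sim H$, and Lemma 5.2 finishes this case.

**Bipartite case.** Let $Q$ be a maximal block containing a maximal atom $F$. By Proposition 5.1 and Lemma 5.2, it suffices to construct a $Q$-witness. Form $M$ as in Lemma 2.3(3), using the matching from Lemma 2.2(4) in each selected block. Take $I$ from Lemma 2.2(2), with $N(I)$ independent. Perform four steps.

1. Use $M$, and declare the $Q$-clusters of $H-M$ to be cells.
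2. Use $I$-tests for outer edges, and the matching from Lemma 2.2(1) for inner edges.
3. Use $I$-tests. Since $N(I)$ is independent, every edge of $D_3$ has a new end.
4. Use $I$-tests centred at the other end.

All ends of edges of $D_4$ are singleton cells, so we may close $Z_4$. By Lemma 4.1, all these gadgets are loose and clean in both colours. Red pieces are $F$-free. By Lemmas 4.2(2) and 4.4(3), every red $F$, and hence every red $Q$, lies in a special cell.

Let $S$ be a blue copy of $Q$. By Lemma 4.4(2), it lies in a copy of $Z_4$. Suppose it is not contained in a cell. A part of $S$ can meet a cell in two vertices only when the cell is special and those vertices form an edge of $M$. Special cells have no blue edges, so Lemma 4.2(3) shows that $S$ has no inner edges.

Blue pieces are $Q$-free, so $S$ has at least two parts. By Lemma 4.2(3), every part contains both ends of an edge of $M$, and distinct parts share only matched vertices. By Lemma 4.2(1), every part lies in $Q'-M$ for one of the selected blocks $Q'\cong Q$.

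Each copy of $F$ in $S$ lies in a single part, by Lemma 4.2(2). It avoids the matched vertices, by Lemma 2.2(4). So every $F$-cluster of $S$ lies in a single part, and $\mu_F(S)<\mu_F(Q)$. This contradicts $S\cong Q$.

Thus every monochromatic $Q$ lies in a cell. As before, we have a $Q$-witness. ∎

## 6. Trees

The next proof refines the ordering argument for the Erdős–Sós theorem found by GPT-6 Astra, in the form given by Riordan and Scott [11]. The two rearrangements come from that argument; we add a loss term. The case $\delta=0$ of Lemma 6.2 is their description of the extremal graphs, whose proof also ends with a greedy embedding.

**Lemma 6.1.** For $t,\Delta\ge1$ there is $\varepsilon>0$ such that the following holds. If $T$ is a tree with $t$ edges and $J$ is $T$-free with maximum degree at most $\Delta$, then
$$2e(J)\le(t-1)v(J)-\varepsilon\,|\{v:\deg v\ge t\}|.$$

*Proof.* Let $N=N(t,\Delta)$ bound the size of balls of radius $t$, and put $\varepsilon=1/N!$. Take a uniformly random ordering $(v_0,v_1,\dots)$ of $V(J)$.

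For a rooted tree $S$, call $v_i$ *$S$-early* if it is adjacent to $v_0$ and $J[v_0,\dots,v_{i-1}]$ has no copy of $S$ rooted at $v_0$. Let $f(S)$ be the expected number of $S$-early vertices. Let $p(S)$ be the proportion of vertices that are roots of no copy of $S$. We prove by induction, for $e(S)\le t$, that
$$f(S)\le e(S)-\varepsilon p(S).\tag{1}$$
This is trivial for one vertex.

Suppose the root has degree one. Delete it and root the remaining tree $S^-$ at its neighbour. Count the neighbours $v_i$ of $v_0$ for which $J[v_1,\dots,v_i]$ has no $S^-$ rooted at $v_i$. Swapping $v_0$ and $v_i$ shows that the expected count is $f(S^-)$. Any other neighbour completes a copy of $S$ rooted at $v_0$, after which no vertex is $S$-early. Hence $f(S)\le f(S^-)+1-p(S)$, giving (1).

Otherwise, split $S$ at its root into smaller rooted trees $S_1,S_2$. Consider an ordering with a marked vertex $x$ that is $S$-early but not $S_1$-early. Write it as $(v_0,A,B,x,R)$, where $A$ is the shortest initial segment that together with $v_0$ contains a rooted $S_1$. Map it to $(v_0,B,x,A,R)$, in which $x$ is $S_2$-early. This map is injective, because $A$ is the shortest segment following $x$ that together with $v_0$ contains a rooted $S_1$.

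Now let $v$ be a root of $S_1$ but not of $S$. Fix such a copy of $S_1$, with non-root vertex set $A_0$, and a neighbour $x\in A_0$ of $v$. Given $v_0=v$, with probability at least $\varepsilon$ the set $A_0$ comes last within the ball of radius $t$ around $v$, starting with $x$. Then $x$ is $S_2$-early. This marked ordering is outside the image of our map, since too few vertices of the ball follow $x$. Therefore
$$f(S)\le f(S_1)+f(S_2)-\varepsilon\bigl(p(S)-p(S_1)\bigr),$$
which proves (1).

Finally, let $S$ be $T$ minus a leaf, rooted at that leaf's neighbour. Since $J$ is $T$-free, every neighbour of $v_0$ is $S$-early, so $f(S)=2e(J)/v(J)$. No vertex of degree at least $t$ is a root of $S$. Apply (1). ∎

**Lemma 6.2.** Suppose also that $T$ is not a star, and put $\delta=(t-1)v(J)-2e(J)$. All but $O_{t,\Delta}(\delta)$ vertices of $J$ lie in components isomorphic to $K_t$.

*Proof.* By Lemma 6.1 and the degree sum, only $O(\delta)$ vertices have degree different from $t-1$. So, for all but $O(\delta)$ vertices $v$, every vertex within distance $t$ of $v$ has degree $t-1$.

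If the component of such a $v$ is not $K_t$, there is an induced path $vxy$. Take a path $\ell abc$ in $T$ starting at a leaf $\ell$. Map $a,b,c$ to $v,x,y$, and extend greedily to $T-\ell$. The image contains at most $t-2$ neighbours of $v$, so $\ell$ can be embedded too, a contradiction. ∎

**Proof of Theorem 1 for trees.** The graph $K_1$ is clearly isolated. By the start of Section 5, a connected graph equivalent to a tree is a tree. Let $T\not\cong T'$ be trees with $1\le t=e(T)\le e(T')$.

If $e(T')>t$, take the Cartesian product $K_{t+1}\square K_{t+1}$. Colouring rows red and columns blue avoids $T'$. Every 2-colouring has a colour of average degree at least $t$, which contains $T$ by Lemma 6.1.

Suppose $e(T')=t$. We may assume that $T$ is not a star, so $t\ge3$. There are $t$-regular bipartite graphs $\Gamma$ of arbitrarily large girth whose edge expansion is at least a positive constant depending only on $t$. Indeed, a random $t$-regular graph exceeds any fixed girth with probability bounded away from zero [3]. With high probability, its nontrivial eigenvalues have absolute value at most $2\sqrt{t-1}+0.1<t$ [8]. Take its bipartite double cover.

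Each node $p$ of $\Gamma$ gives a $t$-clique $C_p$ in the line graph. Fix a node $p_0$. Form $G$ from the line graph by deleting the edges of $C_{p_0}$ and placing a copy of $T$ on its $t$ vertices and one extra vertex.

Paint this copy and the cliques on the side of $p_0$ red, and paint the other cliques blue. Every nontrivial monochromatic component is $K_t$ or $T$. Hence $G\not\to T'$.

Suppose $G$ has a colouring without a monochromatic $T$. Call $p\ne p_0$ *good* if $C_p$ is monochromatic. Since $K_t$ with a pendant edge contains $T$, every edge leaving a good clique has the opposite colour.

Delete the edges of the inserted tree and the extra vertex. The values of $\delta$ for the two remaining colour classes are nonnegative and sum to $t(t-1)$. By Lemma 6.2, all but $O_t(1)$ vertices lie in both a red and a blue $K_t$. The only $t$-cliques are the $C_p$, so all but $O_t(1)$ nodes are good.

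By expansion, the good nodes induce a subgraph with a component $\Gamma^*$ containing all but $O_t(1)$ nodes. Adjacent good nodes have opposite colours, so within $\Gamma^*$ the colour depends only on the side. If the girth is large enough, the remaining set $U\ni p_0$ induces a forest.

If $U\ne\{p_0\}$, some $p\in U\setminus\{p_0\}$ has at most one neighbour in $U$. Then at least $t-1$ vertices of $C_p$ lie in neighbouring good cliques of the same colour. So $C_p$ is monochromatic and $p\in\Gamma^*$, a contradiction.

Thus $U=\{p_0\}$. Every edge of the inserted tree leaves a good clique adjacent to $p_0$, and these cliques all have the same colour. The inserted tree is therefore monochromatic, a contradiction. Hence $G\to T$ and $T\not\sim T'$. ∎
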